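\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Hopf algebras of dimension $pqr$ are semisimple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Hopf algebra over an algebraically closed field of characteristic zero is semisimple if its dimension is a product of three distinct primes. By a theorem of Etingof, Nikshych and Ostrik, it then comes from an exact factorization of a finite group. We also show that, in any odd dimension, the square of the antipode has odd order.
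\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic zero. In the classification of Hopf algebras over $\k$ by dimension (see~\cite{BG13}), the nonsemisimple case is usually the harder one. Andruskiewitsch~\cite[Question~6.5]{And02} asked whether this case can occur at all when the dimension is square-free. It cannot occur for pointed Hopf algebras~\cite{AN01} or for quasitriangular ones~\cite{BYZ}.

Without such hypotheses, the question has been answered for at most two prime factors. Zhu~\cite{Zhu94} treated prime dimension. In dimension $pq$, partial results of Etingof and Gelaki~\cite{EG04} and of Ng~\cite{Ng05,Ng08} were recently completed by Zhen, Liu and Yu~\cite{ZLY}. These two theorems have since been extended to finite tensor categories, by Etingof, Gelaki, Nikshych and Ostrik~\cite{EGNO26} and by Etingof and Nikshych~\cite{EN26} respectively. For three prime factors, the semisimple Hopf algebras were determined by Natale~\cite{Nat99} and by Etingof, Nikshych and Ostrik~\cite{ENO11}. To our knowledge, nonsemisimple ones had been excluded only in dimension $30$, by Fukuda~\cite{Fuk10}.

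Here we prove that every Hopf algebra of dimension $pqr$ is semisimple, for all distinct primes $p,q,r$ (Theorem~\ref{thm:main}). This completes the classification in these dimensions, which include $42$, $66$, $70$ and $78$. We do not settle Andruskiewitsch's question for four or more prime factors; the first such dimension is $210$. One step of the proof holds in every dimension: each prime dividing the order of $S^2$ divides $\dim H$ (Theorem~\ref{thm:antipode}). Only the prime $2$ is new here, since odd primes are covered by Radford's formula. In particular, for Hopf algebras the coprimality hypothesis in the pivotality criterion~\cite[Theorem~C]{EGNO26} is unnecessary.

Several ingredients come from earlier work. Lemma~\ref{lem:index} is the counting argument of~\cite{ZLY}. The congruences for cyclic shifts go back to Kashina, Sommerh\"auser and Zhu~\cite{KSZ06}, and were used without semisimplicity by Guo, Li and Lu~\cite{GLL}. The codegrees in Section~\ref{subsec:codegrees} are variants of those in~\cite{Ost09,EGNO26}. The overall plan follows Burnside's argument on conjugacy classes of prime power size, which was adapted to fusion categories in~\cite{ENO11}. Our main additional tool is a vanishing result for $\ell$-adic idempotents of the Grothendieck ring (Lemma~\ref{lem:vanishing}).

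Section~\ref{sec:prelim} develops these tools and ends with a sketch of the argument. Section~\ref{sec:proof} contains the proof of the main theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a Hopf algebra of finite dimension $n$, with antipode $S$ and group of group-like elements $G(H)$. Since $H$ is defined over a finitely generated field, we may take $\k=\CC$. Modules are finite-dimensional, and $P(V)$ is the projective cover of $V$. We write $L_x$ and $R_x$ for left and right multiplication by $x$, and $e_\Gamma=|\Gamma|^{-1}\sum_{u\in\Gamma}u$ for a finite group $\Gamma$.

Let $\ell$ be a prime. An \emph{$\ell$-adic identification} is a field isomorphism $\CC\cong\overline{\QQ}_\ell$. It gives a valuation $v_\ell$ on $\CC$ with $v_\ell(\ell)=1$, its valuation ring $\overline{\ZZ}_\ell$, and an action of $\mathcal G_\ell=\operatorname{Gal}(\overline{\QQ}_\ell/\QQ_\ell)$. We write $x\equiv_\ell y$ if $v_\ell(x-y)>0$. Unless an identification has been fixed, such statements are meant for every identification. Divisibility refers to the ring of algebraic integers. We often use that $\Tr(TT')\equiv_\ell\Tr(T')$ when $T$ and $T'$ are commuting operators of finite order and $T$ has $\ell$-power order.

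\subsection{Known results}\label{subsec:known}

For $g\in G(H)$ and $\gamma\in G(H^*)$, define Hopf automorphisms of $H$ by
\[
 (\Ad g)(x)=gxg^{-1},\qquad (\Ad\gamma)(x)=\gamma^{-1}(x_{(1)})\,x_{(2)}\,\gamma(x_{(3)}).
\]
The maps $S^2$, $\Ad g$ and $\Ad\gamma$ commute. An automorphism $u$ acts on $H^*$ by $f\mapsto f\circ u^{-1}$, so that $\Ad\gamma$ acts by $f\mapsto\gamma f\gamma^{-1}$. Let $\k_\gamma$ be the one-dimensional module given by $\gamma$. We use the Nichols--Zoeller freeness theorem~\cite{NZ89} and the following facts.

\begin{enumerate}[(F1)]
\item $H$ is semisimple if and only if $H^*$ is, if and only if $\Tr S^2\ne0$~\cite{LR88}.
\item $S^4=\Ad a\circ\Ad\alpha$ for some $a\in G(H)$ and $\alpha\in G(H^*)$~\cite{Rad76}.
\item If $|G(H)|$ and $|G(H^*)|$ are odd, then the $2$-part of $S^2$ has order at most $2$, and its $(-1)$-eigenspace has even dimension~\cite[Corollary~2.2]{Ng05}.
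\item If $V$ is indecomposable and isomorphic to $V\otimes\k_\gamma$ or to $\k_\gamma\otimes V$, then the order of $\gamma$ divides $\dim V$~\cite[Lemma~1.4]{Ng08}.
\item If $H$ is nonsemisimple and $n$ is square-free, then some simple module $V$ satisfies $\dim V\ge2$ and $\dim P(V)\ge2\dim V$.
\end{enumerate}

To see (F5), take a simple $V$ with $\operatorname{Ext}^1(\k,V)\neq0$. By~\cite[Proposition~1.8]{AN01}, $H^*$ has no nontrivial skew-primitive elements, so $\dim V\ge2$. Moreover $V$ is not projective, and the socle of $P(V)$ has dimension $\dim V$ (see~\cite[\S6.4]{EGNO15}).

We always denote the $2$-part of $S^2$ by $\tau$. By (F2) we can write
\begin{equation}\label{eq:S2}
 S^2=\tau\circ\Ad h\circ\Ad\beta
\end{equation}
with $h\in G(H)$ and $\beta\in G(H^*)$ of odd order. If $4\nmid n$, then $\tau^4=\id$.

\subsection{Twisted characters}

Characters identify $\CC\otimes\Gr(H)$ with a subalgebra of $H^*$, where $\Gr(H)$ is the Grothendieck ring. Coefficients always refer to the basis of simple modules, and Galois groups act on these coefficients. An \emph{$\ell$-adic idempotent} is an idempotent of $\ZZ_\ell\otimes\Gr(H)$. By the Frobenius--Perron theorem, the eigenvalues of $[V]$ in any representation of $\Gr(H)$ are algebraic integers whose conjugates have absolute value at most $\dim V$.

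Let a finite abelian group $\Gamma$ act on $H$ by Hopf automorphisms, and let $u\in\Gamma$. The \emph{$u$-twisted character} of an $H\rtimes\Gamma$-module $V$ is $\chi^u_V(x)=\Tr_V(xu)$, for $x\in H$. This defines a ring homomorphism $\Gr(H\rtimes\Gamma)\to H^*$, whose image is fixed pointwise by $\Gamma$.

When $\Gamma=\langle u\rangle$, Clifford theory gives the following description. Every $u$-stable simple $H$-module extends to $H\rtimes\Gamma$, uniquely up to a character of $\Gamma$. If we choose one extension of each, the twisted characters are linearly independent. A simple $H\rtimes\Gamma$-module that is not simple over $H$ has twisted character zero.

Put $t(u)=\Tr_H(u)$. If $u$ acts nontrivially, then all conjugates of $t(u)$ have absolute value less than $n$. The usual trivializations of $H\otimes V$ and $V\otimes H$ are $\Gamma$-equivariant, so
\begin{equation}\label{eq:regular}
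 \chi^u_V\chi^u_H=\chi^u_H\chi^u_V=\chi_V^u(1)\chi^u_H .
\end{equation}
If $t(u)\ne0$, we therefore have an idempotent $z_u^*=\chi^u_H/t(u)$ in $H^*$. The same construction for $H^*$ gives an idempotent $z_u\in H$, with
\[
 f(z_u)=\Tr_{H^*}(L_f\circ u)\big/\,\overline{t(u)}\qquad(f\in H^*).
\]
For $u=1$ we write $z^*$ and $z$. They are cocommutative and fixed by the antipode, and $\Tr L_f=nf(z)$. As in~\cite[Lemma~2.1]{ZLY}, it follows that
\begin{equation}\label{eq:rank}
 \dim\epsilon H^*\in n\ZZ_\ell\quad\text{for every $\ell$-adic idempotent $\epsilon$.}
\end{equation}
We set
\[
 \kappa=nz^*(z)=\dim zH=\dim z^*H^* .
\]

\begin{lemma}\label{lem:ranks}
If $t(u)\neq0$, then $\dim z_uH=\dim z_u^*H^*=n\Tr_{zH}(u)/t(u)$.
\end{lemma}

\begin{proof}
We have $\dim z_u^*H^*=nz_u^*(z)=n\Tr_{zH}(u)/t(u)$, and likewise $\dim z_uH=n\Tr_{z^*H^*}(u)/\overline{t(u)}$. It remains to show that $\Tr_{zH}(u)=\Tr_{z^*H^*}(u^{-1})$.

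Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral with $\lambda(\Lambda)=1$. By~\cite{Rad94}, for $F\in\End(H)$ and $x\in H$,
\[
 \Tr F=\lambda\big(S(\Lambda_{(2)})F(\Lambda_{(1)})\big),\qquad \lambda(x\Lambda_{(1)})\Lambda_{(2)}=S^{-1}(x).
\]
For $u'\in\Gamma$ put $\xi_{u'}=\Lambda_{(1)}\lambda\big(S(\Lambda_{(3)})u'(\Lambda_{(2)})\big)$. Then $f(\xi_{u'})=\Tr_{H^*}(L_f\circ u'^{-1})$, and in particular $\xi_1=nz$. With $b=S^{-1}(u\Lambda_{(1)})\Lambda_{(2)}$, the two formulas give
\[
 \Tr(R_{\xi_{u'}}\circ u)=\lambda\big(S(b_{(2)})u'(b_{(1)})\big)=\Tr F_{u,u'},
\]
where $F_{u,u'}(x)=u(x_{(1)})\,uu'S^{-1}(x_{(2)})\,u'(x_{(3)})$. Since $SF_{u,u'}S^{-1}=F_{u',u}$, we get $n\Tr(R_z\circ u)=\Tr R_{\xi_u}$. The left side is $n\Tr_{zH}(u)$, because $S$ maps $Hz$ onto $zH$. As $H$ is a Frobenius algebra, the right side is $\Tr L_{\xi_u}=nz^*(\xi_u)=n\Tr_{z^*H^*}(u^{-1})$.
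\end{proof}

\begin{lemma}\label{lem:sylow}
Let $g\in G(H)$ have prime order $\ell$, and suppose that $\ell^2\nmid n$.
\begin{enumerate}[(i)]
\item If $u$ is a Hopf automorphism of $\ell$-power order fixing $g$, then $v_\ell(t(u))=1$.
\item For $0<a<\ell$, put $\omega_a(x)=\Tr(L_xR_{g^{-a}})$ and $\epsilon_a=\omega_a/t(\Ad g^a)$. Then $\omega_a\in\ZZ[\zeta_\ell]\otimes\Gr(H)$, and the $\epsilon_a$ are the Galois conjugates of $\epsilon_1$. They are idempotents orthogonal to $z^*$, and $\chi\epsilon_a=\epsilon_a\chi=\chi(g^a)\epsilon_a$ for all characters $\chi$. If $\bar\epsilon$ is the sum of the distinct $\epsilon_a$, then $z^*+\bar\epsilon$ is an $\ell$-adic idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:regular}, each $\chi_H^u(g^b)$ is $0$ or $t(u)$. Let $m$ be the number of $b$ modulo $\ell$ for which it is nonzero. The space $e_{\langle g\rangle}H$ has dimension $n/\ell$, and the trace of $u$ on it is
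\begin{equation}\label{eq:mt}
 m\,t(u)/\ell\equiv_\ell n/\ell .
\end{equation}
Since $t(u)\equiv_\ell n\equiv_\ell 0$, we must have $0<m<\ell$, and (i) follows.

(ii) Decomposing $H$ into eigenspaces of $R_g$ shows that the $\omega_a$ are conjugate elements of $\ZZ[\zeta_\ell]\otimes\Gr(H)$, and that $\omega_1\equiv_\ell nz^*$ coefficientwise. For $u=\Ad g^a$ we have $\chi^u_H(x)=\omega_a(xg^a)$. Letting $u$ act on modules as $g^a$, we obtain $\chi\epsilon_a=\epsilon_a\chi=\chi(g^a)\epsilon_a$ from~\eqref{eq:regular}. Also $\epsilon_a(g^a)=1$ and $\epsilon_a(1)=0$. So the $\epsilon_a$ are idempotents orthogonal to $z^*$, and any two are equal or orthogonal. Each occurs $m$ times, where $m$ is the number in (i) for $u=\Ad g$. By~\eqref{eq:mt},
\[
 \ell\bar\epsilon=\Tr_{\QQ(\zeta_\ell)/\QQ}\Big(\frac{\ell\,\omega_1}{m\,t(\Ad g)}\Big)\equiv_\ell(\ell-1)\,\ell z^*\equiv_\ell-\ell z^* .
\]
Thus the rational coefficients of $z^*+\bar\epsilon$ lie in $\ZZ_\ell$.
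\end{proof}

\subsection{Cyclic operators}

The results of this subsection rest on the following observation.

\begin{lemma}\label{lem:root}
Let $F\subset\CC$ be a finitely generated field and $\ell$ a prime. There is a constant $k_0$ with the following property. If $E$ is a matrix over $F$ and $\theta\in F$ is a root of unity of order divisible by $\ell$, then for $k\geq k_0$ the multiplicity of $\theta$ as an eigenvalue of $E^{\ell^k}$ is divisible by $\ell^{k-k_0}$.
\end{lemma}

\begin{proof}
The field $F_0=F\cap\overline\QQ$ is a number field. Put $k_0=v_\ell([F_0:\QQ])$. If $\xi^{\ell^k}=\theta$, then $\ell^{k+1}$ divides the order of $\xi$, so $\ell^{k-k_0}$ divides $[F_0(\xi):F_0]=[F(\xi):F]$. Eigenvalues of $E$ that are conjugate over $F$ have equal multiplicities, and the claim follows.
\end{proof}

For $g\in G(H)$, we call $y\in H$ \emph{$g$-cyclic} if $y_{(2)}\otimes gy_{(1)}g^{-1}=y_{(1)}\otimes y_{(2)}$. Equivalently,
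\begin{equation}\label{eq:cyclic}
 (ff')(y)=\big((f'\circ\Ad g)f\big)(y)\qquad(f,f'\in H^*).
\end{equation}
For example, the $\Ad g$-twisted characters of $H^*$ are $g$-cyclic elements of $H$.

Let $\cR\in H\otimes H^*$ be the canonical element. Under the identification $H\otimes H^*=\End(H)$, its power $\cR^c$ is the map $x\mapsto x^{[c]}=x_{(1)}\cdots x_{(c)}$.

The eigenvalues of $\cR$ are roots of unity. Indeed, put $T_c(x)=x_{(1)}S^{-2}(x_{(2)})\cdots S^{2-2c}(x_{(c)})$. By~\cite[\S2]{EG02}, every finite-dimensional Hopf algebra satisfies $\sum_i(-1)^i\binom ki T_{Ni}=0$ for large $k$ and sufficiently divisible $N$. In $H\rtimes\langle\sigma\rangle$ with $\sigma=S^2$, we have $T_c(x\sigma)=x^{[c]}\sigma^c$ for $x\in H$. Hence $(1-\cR^N)^k=0$ for such $k$ and $N$.

Let $m_\theta(V)$ be the multiplicity of $\theta$ as an eigenvalue of $\cR$ on $V\otimes H^*$. We extend $m_\theta$ linearly to $\CC\otimes\Gr(H)$. The next lemma plays the role that Brauer's second main theorem plays for groups.

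\begin{lemma}\label{lem:vanishing}
Let $\epsilon$ be an $\ell$-adic idempotent, and let $\theta$ be a root of unity of order divisible by $\ell$.
\begin{enumerate}[(i)]
\item If $y\in H$ is a $g$-cyclic idempotent with $gy=\theta y$, then $\epsilon(y)=0$.
\item We have $m_\theta(\epsilon)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finitely generated field $F$ over which $H$, its simple modules, $g$, $y$ and $\theta$ are defined. Let $c=\ell^k$, and choose a semisimple module $U$ with $[U]\equiv\epsilon \pmod{c}$. Then also $[U^{\otimes c}]\equiv\epsilon\pmod c$.

(i) The operator $E(v_1\otimes\cdots\otimes v_c)=v_2\otimes\cdots\otimes v_c\otimes gv_1$ on $U^{\otimes c}$ commutes with $y$, since $y$ is $g$-cyclic. Its $c$th power is the action of $g$, which is the scalar $\theta$ on $yU^{\otimes c}$. By Lemma~\ref{lem:root}, $\epsilon(y)\equiv\dim yU^{\otimes c}\equiv0\pmod{\ell^{k-k_0}}$. Now let $k\to\infty$.

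(ii) On $U^{\otimes c}\otimes H^*$, the element $\cR$ acts as $\cR_1\cdots\cR_c$, where $\cR_i$ acts on the $i$th copy of $U$ and on $H^*$. This product is $(\cR_1\pi)^c$ for a cyclic shift $\pi$ of the copies of $U$. We conclude as in (i).
\end{proof}

Put $\nu_c=n^{-1}\Tr_{H\otimes H^*}(\cR^c)$. Then $\nu_1=\kappa$ and $|\nu_c|\le n$. The following argument is from~\cite{KSZ06,GLL}.

\begin{lemma}\label{lem:nu}
We have $\nu_c\in\ZZ[\zeta_c]$. If a prime $\ell$ divides both $c$ and $n$, then $\nu_c\equiv_\ell0$.
\end{lemma}

\begin{proof}
Since $z$ is cocommutative, the left cyclic shift $\pi$ preserves $zV^{\otimes c}$ for every module $V$. Its trace there is $\chi_V(z^{[c]})=n^{-1}\Tr_{V\otimes H^*}(\cR^c)$. Taking $V=H$ gives the first claim. Next, $\pi^\ell$ is the shift on $(H^{\otimes\ell})^{\otimes c/\ell}$, and $H^{\otimes\ell}$ is free of rank $n^{\ell-1}$. So $\nu_c^\ell\equiv_\ell\Tr_{zH^{\otimes c}}(\pi^\ell)=n^{\ell-1}\nu_{c/\ell}$.
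\end{proof}

We also need the cyclic operator of Connes and Moscovici~\cite{CM99}. Let $g\in G(H)$ and $\gamma\in G(H^*)$, and put $\tilde S(x)=\gamma(x_{(1)})S(x_{(2)})$. Then $\tilde S^2=S^2\circ(\Ad\gamma)^{-1}$. For $c\geq2$, identify $H^{\otimes(c-1)}$ with $\k_\gamma\otimes_HH^{\otimes c}$ by $w\mapsto[1\otimes w]$. In this space $[xv\otimes w]=[v\otimes\tilde S(x)w]$ for every splitting of the factors into two consecutive groups. The relations with $v$ in the first factor are defining relations. Therefore
\[
 E_c[v\otimes w]=[w\otimes\tilde S^2(v)g]\qquad(v\in H,\ w\in H^{\otimes(c-1)})
\]
is well defined. Iterating it gives
\begin{equation}\label{eq:Ec-power}
 E_c^{\,c}=\gamma(g)\,\big((\Ad g)^{-1}\circ\tilde S^2\big)^{\otimes(c-1)} .
\end{equation}
On $H^{\otimes(c-1)}$ we have $E_c(x\otimes w)=\tilde S(x)\cdot(w\otimes g)$. Taking the trace over the last $c-2$ factors gives, as in~\cite{KMN12},
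\begin{equation}\label{eq:Ec-trace}
 \Tr E_c=\Tr_H\big(x\mapsto\tilde S(x)^{[c-1]}g\big).
\end{equation}

\begin{theorem}\label{thm:antipode}
Every prime dividing the order of $S^2$ divides $\dim H$.
\end{theorem}

\begin{proof}
Let $\ell\nmid n$, and let the $\ell$-part of $S^2$ have order $\ell^a$. Record its eigenvalues on $H$, with multiplicities, as an element $X$ of the integral group ring of the group of $\ell^a$th roots of unity. Let $c=\ell^k$.

For $g=1$ and $\gamma=\varepsilon$, formula~\eqref{eq:Ec-power} reads $E_c^{\,c}=(S^2)^{\otimes(c-1)}$. By Lemma~\ref{lem:root}, the coefficients of $X^{c-1}$ away from the identity are divisible by $\ell^{k-k_0}$. Thus $X^{c-1}\equiv n^{c-1}\pmod{\ell^{k-k_0}}$. On the other hand $X^{\ell^a}\equiv n^{\ell^a}\pmod\ell$, so $X^c\equiv n^c\pmod{\ell^{k-a}}$. Hence $n^{c-1}(X-n)$ is divisible by $\ell^{k-k_0-a}$ for all large $k$. This forces $X=n$, that is, $a=0$.
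\end{proof}

The next lemma is a form of Cauchy's theorem. For primes not dividing $\kappa$, compare~\cite[Proposition~4.2]{GLL}.

\begin{lemma}\label{lem:cauchy}
Suppose that $\tau=\id$ and $\beta(h)=1$ in~\eqref{eq:S2}. Then every prime $r$ dividing $n$ divides the order of some eigenvalue of $\cR$.
\end{lemma}

\begin{proof}
Take $g=h$ and $\gamma=\beta$, so that $E_c^{\,c}=\id$. Then $\Tr E_c\equiv_\ell n^{c-1}$ whenever $c$ is a power of a prime $\ell$. Let $N$ be the least common multiple of the orders of the eigenvalues of $\cR$. Since $\cR^N$ is unipotent, \eqref{eq:Ec-trace} gives a polynomial $\Phi$ with $\Tr E_c=\Phi(c)$ for all $c>1$ with $c\equiv1\pmod N$. These values are algebraic, so $\Phi$ has algebraic coefficients.

For all large primes $\ell\equiv1\pmod N$ we get $\Phi(0)\equiv_\ell\Phi(\ell)\equiv_\ell n^{\ell-1}\equiv_\ell1$. Hence $\Phi(0)=1$. If $r\nmid N$, choose a large power $c$ of $r$ with $c\equiv1\pmod N$. Then $1=\Phi(0)\equiv_r\Phi(c)\equiv_r n^{c-1}\equiv_r0$, which is absurd.
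\end{proof}

\subsection{Codegrees}\label{subsec:codegrees}

Let $V^*$ and ${}^*V$ be the duals of $V$ defined by $S$ and $S^{-1}$. Over any finite-dimensional Hopf algebra, and for simple $V$ and $W$, the module $P(W)$ occurs $[W\otimes U^*:V]$ times as a summand of $P(V)\otimes U$. It occurs $[U^*\otimes W:V]$ times as a summand of $U^{**}\otimes P(V)$. Hence the sum $\Theta=\sum_V[P(V)]\otimes[{}^*V]$ over the simple modules satisfies
\begin{equation}\label{eq:casimir}
 \Theta\,([U]\otimes1)=(1\otimes[U])\,\Theta,\qquad([U^{**}]\otimes1)\,\Theta=\Theta\,(1\otimes[U]).
\end{equation}

In the rest of this subsection we assume that $G(H^*)=\langle\gamma\rangle$ has odd prime order $p$. Let the generator $g$ of a cyclic group $C_p$ act on $H$ by $\Ad\gamma$. Put
\[
 \Gamma_0=\langle\tau\rangle,\qquad\Gamma_j=\langle\tau\rangle\times C_p\quad(0<j<p),\qquad K_j=H\rtimes\Gamma_j,\qquad K=K_1 .
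\]
Let $A_j\subseteq H^*$ be the algebra spanned by the $g^j$-twisted characters of the $K_j$-modules. It is fixed pointwise by $\tau$ and by $\Ad h$.

Let $\rho$ be an irreducible representation of $A_j$. We write $d_\rho$ for its degree and $\mu_\rho$ for its composition multiplicity in the left $A_j$-module $H^*$. For $a\in\CC\otimes\Gr(K_j)$, the symbol $\rho(a)$ means $\rho$ applied to the $g^j$-twisted character of $a$. By restriction, this also makes sense for $a\in\CC\otimes\Gr(K)$ when $j=0$. We call $\rho$ \emph{trivial} if $j=0$ and $\rho$ is evaluation at $1$. In that case $\mu_\rho=\kappa$.

Extend $\beta$ to $K_j$, trivially on $\Gamma_j$. By~\eqref{eq:S2}, $[U^{**}]=\beta^{-1}[U]\beta$ in $\Gr(K_j)$. Let $\Omega\in A_j\otimes A_j$ be the image of $|\Gamma_j|^{-1}(\beta\otimes1)\Theta$, where $\Theta$ is formed for $K_j$. Then
\begin{equation}\label{eq:Omega}
 \Omega(a\otimes1)=(1\otimes a)\Omega,\qquad(a\otimes1)\Omega=\Omega(1\otimes a)\qquad(a\in A_j).
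\end{equation}
By Schur's lemma, $(\rho\otimes\rho)(\Omega)$ is a scalar multiple of the flip. We call this scalar $f_\rho$ the \emph{codegree} of $\rho$.

Put $c_\rho=(\Tr\rho\otimes\id)(\Omega)$. By~\eqref{eq:Omega}, $c_\rho$ is central in $A_j$ and is annihilated by $\ker\rho$. Also $\rho(c_\rho)=f_\rho$. So $c_\rho$ vanishes in the other irreducible representations. If $f_\rho\neq0$, then $\epsilon_\rho=c_\rho/f_\rho$ is a primitive central idempotent of $A_j$.

An idempotent $y\in H$ is \emph{admissible} if it is fixed by $\tau$ and $\Ad\gamma$, and $(ab)(y)=(ba)(y)$ for all $a,b\in A_j$. For such $y$, put $Q_y=\k_\beta\otimes HS^{-1}(y)$, with the natural action of $\langle\tau\rangle\times C_p$. This is a projective $K$-module of dimension $\dim yH$.

\begin{lemma}\label{lem:codegree}
Let $\rho$ be an irreducible representation of $A_j$.
\begin{enumerate}[(i)]
\item If $y$ is admissible, then $\rho(Q_y)$ is the scalar $c_\rho(y)/d_\rho$. In particular,
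\begin{equation}\label{eq:class}
 f_\rho\,\mu_\rho=n\,\rho(Q_z).
\end{equation}
\item Suppose that $\tau=\id$. Then $c_\rho$ is a combination of twisted characters with algebraic integer coefficients, and $f_\rho$ is an algebraic integer. There is a projective $K_j$-module $Q^\circ$ with $\rho(Q^\circ)=d_\rho f_\rho$, whose dimension is at most $n$ and divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The multiplicity of $P(V)$ in the $K_j$-module $HS^{-1}(y)\cong K_jS^{-1}(y)e_{\Gamma_j}$ is $|\Gamma_j|^{-1}\sum_{u\in\Gamma_j}\Tr_{{}^*V}(yu)$. Insert this into the $g^j$-twisted character of $Q_y$. Tensoring $V$ with a character $\lambda$ of $\Gamma_j$ multiplies the term for $(V,u)$ by $\lambda(g^ju^{-1})$, so only $u=g^j$ contributes. Thus this twisted character is obtained by evaluating the second factor of $\Omega$ at $y$. It is central by~\eqref{eq:Omega}, and its trace in $\rho$ is $c_\rho(y)$. Finally, $z$ is admissible and $nc_\rho(z)=\Tr L_{c_\rho}=f_\rho d_\rho\mu_\rho$.

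(ii) Now $\Gamma_j=\langle g^j\rangle$. Let $V$ run over one extension to $K_j$ of each $g^j$-stable simple $H$-module. By Clifford theory, $\Omega$ is the image of $\sum_V\beta[P(V)]\otimes[{}^*V]$, which gives the integrality statements. Put $Q^\circ=\bigoplus_V\k_\beta\otimes P(V)\otimes{}^*V$. Multiplying the two factors of $(\rho\otimes\rho)(\Omega)$ gives $\rho(Q^\circ)=d_\rho f_\rho$. The number $\dim Q^\circ$ is obtained from the sum $n=\sum_W\dim W\dim P(W)$ over the simple $H$-modules by omitting orbits of length $p$.
\end{proof}

Formula~\eqref{eq:class} is an analogue of the class equation~\cite{Zhu94} and of the identity in~\cite[Proposition~4.2]{EGNO26}.

\subsection{Idea of the proof}

A semisimple example shows what to look for. Let $H=(\k G)^*$, where $G=C_r\rtimes C_{pq}$ is a Frobenius group. Then $\Gr(H)=\ZZ G$, and an irreducible representation $\rho$ of $G$ has multiplicity $d_\rho$ and codegree $n/d_\rho$. An element $\gamma$ of order $p$ has $t(\Ad\gamma)=pq$, so its conjugacy class has size $r$. Block orthogonality gives a nontrivial $\rho$ of degree prime to $r$ in the principal $p$-block. This degree is prime to $p$. It is also prime to $q$, because $\gamma$ commutes with an element of order $q$. Hence $\rho$ has codegree $n$, and its kernel defines a proper quotient of $H$.

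For nonsemisimple $H$, the equation $\Tr S^2=0$ supplies the commuting elements, namely the primary parts of $S^2$. We find $\rho$ as in the example, using Lemma~\ref{lem:vanishing} in place of block theory. This time the kernel of $\rho$ contains a projective module. It therefore defines a proper nonsemisimple quotient of $H$, which cannot exist by~\cite{Zhu94,ZLY}.

\section{Proof of the main theorem}\label{sec:proof}

In Sections~\ref{subsec:reduction}--\ref{subsec:even} we assume that $H$ is nonsemisimple and that $n$ is a product of three distinct primes. Hopf algebras whose dimension is a prime or a product of two distinct primes are semisimple~\cite{Zhu94,ZLY}. So every proper Hopf quotient of $H$ or of $H^*$ is semisimple.

\subsection{Reduction to two cases}\label{subsec:reduction}

We first apply the counting argument of~\cite[Section~3]{ZLY} to a group of composite order.

\begin{lemma}\label{lem:index}
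Each of $|G(H)|$ and $|G(H^*)|$ is $1$ or a prime.
\end{lemma}

\begin{proof}
Otherwise we may assume by duality that $G=G(H^*)$ has order $n/r$ for a prime $r$. Put $e=e_G$ and $B=e(\ZZ_r\otimes\Gr(H))e$. Since $\dim eH^*=r$, formula~\eqref{eq:rank} shows that $0$ and $e$ are the only idempotents of $B$. So $B$ is local.

Let $O_0=G,O_1,\dots,O_k$ be the orbits of $G\times G$ on the simple modules, acting by left and right tensor product. The orbit sums $b_0,\dots,b_k$ form a basis of $B$. Let $Y_i$ be the direct sum of representatives of the right $G$-orbits in $O_i$. Then $[Y_i]e$ is a multiple of $b_i$, so it lies in $B$.

Among $Y_1,\dots,Y_k$ choose $Y$ of least dimension $N$. We have $[Y]eb_l=[Y]b_l=\sum_iM_{il}b_i$ with integers $M_{il}\ge0$. Here $M_{00}=0$, and $M_{ll}\le N$ by comparing dimensions. Since $B$ is local, $\sum_lM_{ll}\equiv(k+1)N\pmod r$. Therefore $r\le(k+1)N$.

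Now choose $X_i\in O_i$, and let $G_i\le G$ be its right stabilizer. Dividing the formula $n=\sum_V\dim V\dim P(V)$ by $|G|$ gives
\[
 r=\dim P(\k)+\sum_{i=1}^k\dim Y_i\,\frac{\dim P(X_i)}{|G_i|}.
\]
The square-free number $|G_i|$ divides $\dim X_i$ by (F4). So each fraction is at least $1$, and by (F5) one of them is at least $2$. This gives $r>(k+1)N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cases}
After replacing $H$ by $H^*$ if necessary, we can write $n=pqr$ so that $G(H^*)=\langle\gamma\rangle$ has odd prime order $p$ and one of the following holds.
\begin{enumerate}[(A)]
\item $S^2=\Ad h\circ\Ad\gamma$, both factors are nontrivial, and $h$ has odd order $q<p$.
\item $q=2$ and $v_r(t(\tau))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\tau=\id$. We have $t(S^2)=0$. By Lemma~\ref{lem:sylow}(i), applied to $H$ or $H^*$, the order of $S^2$ is not a prime. So $\Ad h$ and $\Ad\beta$ have distinct prime orders. After dualizing if necessary, (A) holds with $\gamma=\beta$.

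Suppose that $\tau\ne\id$. Then $n$ is even by Theorem~\ref{thm:antipode}, and $t(\tau)\in\ZZ[i]$. For a nonzero integral $\lambda\in H^*$, the map $\tau$ multiplies the nondegenerate form $\lambda(xy)$ by a root of unity. Hence $\overline{t(\tau)}$ is a root of unity times $t(\tau)$. An odd prime therefore either divides $t(\tau)$ or is coprime to it. Moreover $v_2(t(\tau))=1$, by (F3) or by Lemma~\ref{lem:sylow}(i) for $H$ or $H^*$. In particular $S^2\neq\tau$.

We claim that $h$ or $\beta$ has a prime order $p$ dividing $t(\tau)$. If $\Ad h\circ\Ad\beta$ has prime order $p$, this follows from $t(\tau)\equiv_pt(S^2)=0$. Otherwise the orders of $h$ and $\beta$ are the two odd primes dividing $n$. By~\eqref{eq:regular}, $z_\tau^*H^*$ is contained in $e_{\langle\beta\rangle}H^*$, so its dimension is less than $n/2$. By Lemma~\ref{lem:ranks}, $t(\tau)$ is then not coprime to $n/2$. This proves the claim.

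After dualizing if necessary, $|G(H^*)|=p$. Write $n=2pr$. Since $2p$ divides $t(\tau)$ and $0<|t(\tau)|<n$, the prime $r$ does not divide $t(\tau)$. So (B) holds.
\end{proof}

From now on we use the notation of Section~\ref{subsec:codegrees}, and we put $e=e_{\langle\gamma\rangle}$. Then $\dim eH^*=qr$.

\subsection{Two lemmas on the algebras \texorpdfstring{$A_j$}{Aj}}

We have $\Ad\gamma\neq\id$. Otherwise $e$ would be central, and $eH^*$ would be both a direct factor and a proper Hopf quotient of $H^*$. The trivial $H^*$-module would then be projective.

It may happen that $\Ad\gamma=\Ad g_0$ for some $g_0\in G(H)$, necessarily of order $p$. In that case $\gamma(g_0)\ne1$. Indeed, if $\gamma(g_0)=1$, then $L_{g_0}$ preserves the right coideal $\{x:\gamma(x_{(1)})x_{(2)}=x\}$. This coideal has dimension $qr$, contradicting the Nichols--Zoeller theorem. We put $J=\{0\}$ if such a $g_0$ exists, and $J=\{0,\dots,p-1\}$ otherwise.

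\begin{lemma}\label{lem:existence}
Suppose that $r\nmid\kappa$, and fix a $p$-adic identification. There are $j\in J$ and a nontrivial irreducible representation $\rho$ of $A_j$ such that $r\nmid\mu_\rho$ and
\begin{equation}\label{eq:block}
 \rho(a)\equiv_p\dim a\quad\text{whenever $a\in\overline\ZZ_p\otimes\Gr(K)$ and $\rho(a)$ is a scalar.}
\end{equation}
\end{lemma}

\begin{proof}
If $J=\{0\}$, put $\Gamma'=\Gamma_0$ and $g'=g_0$. Otherwise put $\Gamma'=\Gamma_1$ and $g'=g$. Let $K'=H\rtimes\Gamma'$. In both cases $\gamma$ extends to a character $\gamma'$ of $K'$ such that $\zeta=\gamma'(g')$ has order $p$, and $\Ad\gamma'=\Ad g'$ on $K'$.

The analogue of $z$ for $K'$ is $z'=ze_{\Gamma'}$, and $g'z'=z'$. Put $y=\gamma'(z'_{(1)})z'_{(2)}$. This is an idempotent with $g'y=\zeta^{-1}y$. It is $g'$-cyclic by~\eqref{eq:cyclic}, since $f(y)=(\gamma'f)(z')$ and $z'$ is cocommutative. Choose a primitive idempotent $\epsilon\in\ZZ_p\otimes\Gr(K')$ with $\dim\epsilon=1$. Lemma~\ref{lem:vanishing}(i) gives $(\gamma'\epsilon)(z')=0$.

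The average of the characters of $\langle\tau\rangle$ is a central $p$-adic idempotent of dimension $1$, so it fixes $\epsilon$. Hence the $u$-twisted character of $\epsilon$ vanishes whenever $u\in\Gamma'$ has even order. The equation $n|\Gamma'|(\gamma'\epsilon)(z')=0$ thus reads
\[
 \sum_{j\in J}\zeta^j\sum_{\rho\in\operatorname{Irr}(A_j)}\mu_\rho\Tr\big(\rho(\gamma)\rho(\epsilon)\big)=0 .
\]
The twisted characters of $\epsilon$ are fixed by $\Ad g'$, so they commute with $\gamma$. All these traces are therefore algebraic integers. The trivial representation contributes $\kappa$. Hence some nontrivial $\rho$ has $r\nmid\mu_\rho$ and $\rho(\epsilon)\ne0$.

The ring $\epsilon(\ZZ_p\otimes\Gr(K'))\epsilon$ is local, so the kernel of $\dim$ on it is nilpotent modulo $p$. Thus, for $a$ as in~\eqref{eq:block}, the powers of $\epsilon a\epsilon-(\dim a)\epsilon$ tend to zero. In $\rho$ this element has the eigenvalue $\rho(a)-\dim a$, which proves~\eqref{eq:block}.
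\end{proof}

\begin{lemma}\label{lem:burnside}
Let $j\in J$, and let $\rho$ be a nontrivial irreducible representation of $A_j$. Let $Q$ be a projective $K_j$-module such that $\rho(Q)$ is a scalar divisible by an integer $N\ge\dim Q$. Then $\rho(Q)=0$.
\end{lemma}

\begin{proof}
Suppose that $\rho(Q)\ne0$. By Kronecker's theorem, $\rho(Q)/\dim Q$ is a root of unity. Let $Q'$ be the direct sum of a suitable positive tensor power of $Q$ and all characters of $\langle\tau\rangle$, so that $\rho(Q')=\dim Q'$. Every module $V$ satisfies $|\Tr\rho(V)|\le d_\rho\dim V$. It follows that
\begin{equation}\label{eq:kernel}
 \Tr\rho(V)=d_\rho\dim V
\end{equation}
for every composition factor $V$ of a tensor power of $Q'$. These are the simple modules of the Hopf quotient $\overline K$ of $K_j$ by the common annihilator of those tensor powers.

The image of $H$ in $\overline K$ is not semisimple. Otherwise $\k$ would be a summand of the projective $H$-module $Q\otimes Q^*$. So $H$ embeds in $\overline K$. The Hopf surjection $\overline K\to\k\langle\tau\rangle$ grades $\overline K$, with $H\tau^i$ mapping to degree $\tau^i$. Hence $K_0$ also embeds in $\overline K$.

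If $j=0$, then $\overline K=K_0$, and~\eqref{eq:kernel} shows that $\rho$ is trivial. If $j\ne0$, the nontrivial characters of $C_p$ violate~\eqref{eq:kernel}, so $\overline K\ne K_j$. By the Nichols--Zoeller theorem, $\overline K\cong K_0$. The image of $g$ in $K_0$ is a group-like element of odd order, so it lies in $H$. It implements $\Ad\gamma$, contrary to $j\in J$.
\end{proof}

\subsection{Case (A)}\label{subsec:odd}

Here $\tau=\id$, $\beta=\gamma$ and $\gamma(h)=1$. Put $t=t(\Ad h)\in\ZZ[\zeta_q]$. By Lemma~\ref{lem:sylow}(i), $t$ is nonzero and divisible by $q$. It is also divisible by $p$, since $t\equiv_pt(S^2)=0$ and $p$ is unramified in $\QQ(\zeta_q)$. As $\Ad h\neq\id$, it is not divisible by $n$. Since $r$ is unramified too,
\begin{equation}\label{eq:t-unit}
 v_r(t)=0\quad\text{for some $r$-adic identification.}
\end{equation}
Let $\omega_a$, $\epsilon_a$ and $\bar\epsilon$ be given by Lemma~\ref{lem:sylow}(ii) for the element $h$.

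\begin{lemma}\label{lem:kappa}
In case \textup{(A)}, $\kappa$ is coprime to $n$.
\end{lemma}

\begin{proof}
This proof does not use $q<p$, so its steps apply also to $H^*$, with $p$ and $q$ interchanged.

By~\eqref{eq:t-unit}, $r$ divides $\dim\epsilon_1H^*=n\omega_1(z)/t$. Since $\epsilon_1H^*\oplus z^*H^*\subseteq eH^*$, this dimension is less than $qr$, so it is prime to $q$. By~\eqref{eq:rank}, $q$ divides $\dim(z^*+\bar\epsilon)H^*=\kappa+k\dim\epsilon_1H^*$, where $0<k<q$ is the number of distinct $\epsilon_a$. Hence $q\nmid\kappa$, and by symmetry $p\nmid\kappa$.

Let $\theta$ be a root of unity of order divisible by $r$. For the identification in~\eqref{eq:t-unit}, the sum of the distinct $\mathcal G_r$-conjugates of $\epsilon_1$ is an $r$-adic idempotent. By Lemma~\ref{lem:vanishing}(ii), $m_\theta$ vanishes on it. Taking the trace from $\QQ(\zeta_q)$ to $\QQ$ gives $m_\theta(\bar\epsilon)=0$. If $q$ also divides the order of $\theta$, then $m_\theta(z^*+\bar\epsilon)=0$, and so $m_\theta(H)=nm_\theta(z^*)=0$.

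Thus no eigenvalue of $\cR$ has order divisible by $qr$. By symmetry, none has order divisible by $pr$. None has order divisible by a prime $\ell\nmid n$, since $z^*$ is then an $\ell$-adic idempotent. So the order of each eigenvalue is either a power of $r$ or prime to $r$.

Choose a power $c>1$ of $r$ such that $\theta^c=1$ for eigenvalues of the first kind and $\theta^c=\theta$ for those of the second kind. Choose a positive multiple $c'$ of $pq$, prime to $r$, such that $\theta^{c'}=\theta$ for the first kind and $\theta^{c'}=1$ for the second. Then
\[
 \nu_c+\nu_{c'}=\kappa+n .
\]
By Lemma~\ref{lem:nu}, both summands lie in $\ZZ[\zeta_c]\cap\ZZ[\zeta_{c'}]=\ZZ$, with $r\mid\nu_c$ and $pq\mid\nu_{c'}$. If $r\mid\kappa$, it follows that $n\mid\nu_{c'}$. But $\nu_{c'}\ge\kappa>0$ because $\nu_c\le n$, and $\nu_{c'}<n$ by Lemma~\ref{lem:cauchy}. Hence $r\nmid\kappa$.
\end{proof}

The next lemma replaces the commuting element of order $q$ in the group example.

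\begin{lemma}\label{lem:ya}
Assume \textup{(A)}, and fix a $q$-adic identification. Let $\zeta=\zeta_q$, and let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\QQ_q(\zeta)$ over $\QQ_q$. There are idempotents $y_1,\dots,y_{q-1}\in H$, admissible for every $j$, with the following properties.
\begin{enumerate}[(i)]
\item $y_1$ is $h$-cyclic and $hy_1=\zeta y_1$.
\item If $\epsilon\in H^*$ is an idempotent fixed by $\Ad h$, then $\epsilon(y_1)\in\QQ_q(\zeta)$ and $\epsilon(y_a)=\sigma_a(\epsilon(y_1))$.
\item The number $\dim y_aH$ is independent of $a$ and prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat h$ denote the automorphism $\Ad h$ acting on $H^*$. Then $P=H^*z^*$ is a projective $H^*\rtimes\langle\hat h\rangle$-module of dimension $\kappa$. The limit $\eta=\lim_k[P]^{k!}$ exists in $\ZZ_q\otimes\Gr(H^*\rtimes\langle\hat h\rangle)$ and is an idempotent. Let $\eta_a\in H$ be its $\hat h^a$-twisted character, which commutes with $h$. With indices modulo $q$, put
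\[
 e_a=\frac1q\sum_{i=0}^{q-1}\zeta^{-ai}h^i,\qquad y_a=e_a\eta_a .
\]

The element $h$ is the twisted character of the module $\k_h$, with $\hat h$ acting trivially. So the idempotent $y_a$ is a combination of $\hat h^a$-twisted characters. It is therefore $h^a$-cyclic. It is fixed by $\Ad\gamma$, because $\gamma$ commutes with $\hat h$. By~\eqref{eq:cyclic} it is admissible, and (i) holds.

For $\epsilon$ as in (ii), $\epsilon(h^i\eta_a)$ is the trace of $\epsilon\hat h^a$ on a $\ZZ_q$-combination of modules that does not depend on $a$. So it equals $\sum_lm_{il}\zeta^{al}$ with $m_{il}\in\ZZ_q$ independent of $a$. This gives (ii).

By (ii), $D=\dim y_aH=nz^*(y_a)$ is independent of $a$. Characters take integer values on $y_1$, so
\[
 \epsilon_a(y_1)=\sigma_a(\epsilon_1(y_1))=\epsilon_1(y_a)=\omega_1(y_a)/t .
\]
Lemma~\ref{lem:vanishing}(i) gives $D/n=-\bar\epsilon(y_1)$. Hence $Dt/n$ is an algebraic integer, and $r\mid D$ by~\eqref{eq:t-unit}. Since $\dim e_aH=pr$, it remains to show that $y_{-1}\ne0$ and $y_{-1}\ne e_{-1}$.

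Let $C\subseteq H$ be the $\overline\ZZ_q$-span of the $\hat h^{-1}$-twisted characters, which we now denote by $\chi_U$. Consider the ring homomorphisms $\varepsilon$ and $\gamma^{-1}$ on $C$. We have $\gamma^{-1}(\chi_U)=\Tr_U\phi$, where $\phi=\gamma^{-1}\hat h^{-1}$. By (A), $\phi$ is an $H^*$-linear map $U\to U^{**}$. Its trace is a composite $\k\to U\otimes U^*\to\k$, which vanishes for projective $U$ since $H^*$ is nonsemisimple. On the other hand $\varepsilon(\chi_P)\equiv_q\kappa$ is a unit, by Lemma~\ref{lem:kappa}. Thus
\[
 \varepsilon(\eta_{-1})=1,\qquad\gamma^{-1}(1-\eta_{-1})=1 .
\]
It therefore suffices to prove the following claim: if $x\in C$ and $e_{-1}x=0$, then $\varepsilon(x)\equiv_q\gamma^{-1}(x)\equiv_q0$.

Expand $x$ in the basis $\chi_U$ indexed by the $\hat h$-stable simple $H^*$-modules, and group the terms into orbits under $\k_h\otimes-$. An orbit of length $q$ contributes $\sum_ix_ih^i\chi_U$ with $\sum_ix_i\zeta^{-i}=0$. Then $\sum_ix_i\equiv_q0$, so both homomorphisms take values $\equiv_q0$ on this part.

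Now let $U\cong\k_h\otimes U$. Then $\varepsilon(\chi_U)\equiv_q\dim U\equiv_q0$ by (F4). Choose an isomorphism $\psi\colon U\to\k_h\otimes U$ and view it as an operator on $U$. By Schur's lemma we may assume $\psi^q=1$, and $\psi\phi\psi^{-1}$ is a scalar multiple of $\phi$. If this scalar is not $1$, then $\Tr\phi=0$. If it is $1$, then $\Tr\phi\equiv_q\Tr(\phi\psi)$. The last trace is a composite of $H^*$-linear maps
\[
 \k\to U\otimes U^*\to\k_h\otimes U^{**}\otimes U^*\to\k_h ,
\]
so it is zero. This proves the claim.
\end{proof}

\begin{lemma}\label{lem:notA}
Case \textup{(A)} does not occur.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kappa}, we can choose $j$ and $\rho$ as in Lemma~\ref{lem:existence}. By~\eqref{eq:block}, $\rho(Q_z)\equiv_p\kappa$ is a $p$-adic unit. So~\eqref{eq:class} shows that $f_\rho\neq0$ and $r\mid f_\rho$. We will show that $p$ and $q$ also divide $f_\rho$. Then $\rho(Q^\circ)=d_\rho f_\rho$ is a nonzero multiple of $n\ge\dim Q^\circ$, contradicting Lemma~\ref{lem:burnside}.

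Suppose that $p\mid\mu_\rho$. Then $v_p(f_\rho)=0$ by~\eqref{eq:class}, for the fixed $p$-adic identification. Hence $\epsilon_\rho$ is the $g^j$-twisted character of some $a\in\overline\ZZ_p\otimes\Gr(K)$. For $j\ne0$ this follows directly from Lemma~\ref{lem:codegree}(ii). For $j=0$ we also use that $\epsilon_\rho$ is fixed by $\Ad\gamma$, and that sums over $\Ad\gamma$-orbits of simple modules extend to $K$. Now~\eqref{eq:block} gives $\epsilon_\rho(1)\equiv_p\dim a\equiv_p1$, so $\rho$ is evaluation at $1$. But then $f_\rho=\rho(Q^\circ)\equiv_p\dim Q^\circ\equiv_p0$, a contradiction. Thus $p\nmid\mu_\rho$, and $p\mid f_\rho$ by~\eqref{eq:class}.

Suppose that $v_q(f_\rho)<1$ for some $q$-adic identification, and take $y_1,\dots,y_{q-1}$ as in Lemma~\ref{lem:ya}. Identify $A_j$ with the ideal of $\CC\otimes\Gr(K_j)$ consisting of the functionals supported on $Hg^j$. The twisted character of $V$ then becomes $|\Gamma_j|^{-1}\sum_\lambda\lambda(g^j)^{-1}[V\otimes\k_\lambda]$, where $\lambda$ runs over the characters of $\Gamma_j$. So the coefficients of $\epsilon_\rho=c_\rho/f_\rho$ have valuation greater than $-1$.

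Let $\epsilon'$ be the sum of the distinct $\mathcal G_q$-conjugates of the primitive central idempotent $\epsilon_\rho$. Its coefficients lie in $\QQ_q$ and have valuation greater than $-1$. Thus $\epsilon'$ is a $q$-adic idempotent for $K_j$. Lemma~\ref{lem:vanishing}(i), applied to the $h$-cyclic idempotent $y_1e_{\Gamma_j}$, gives $\epsilon'(y_1e_{\Gamma_j})=0$. Characters take integer values on idempotents, so the $\mathcal G_q$-conjugates of the number $\epsilon_\rho(y_1)$ have average zero. By Lemma~\ref{lem:ya}(ii), this means that $\sum_a\epsilon_\rho(y_a)=0$.

Put $Q=\bigoplus_aQ_{y_a}$. Then $\rho(Q)=0$ by Lemma~\ref{lem:codegree}(i). However, $\dim Q=(q-1)\dim y_1H$ is prime to $p$, since $q<p$. This contradicts~\eqref{eq:block}. Hence $q\mid f_\rho$.
\end{proof}

\subsection{Case (B)}\label{subsec:even}

Now $\dim eH^*=2r$. By~\eqref{eq:regular}, both $z^*$ and $z_\tau^*$ lie in $eH^*e$. We have $z^*\ne e$ by (F5), so $\kappa<2r$. By Lemma~\ref{lem:ranks}, the number $\dim z_\tau H=\dim z_\tau^*H^*$ is a multiple of $r$, so it is $r$ or $2r$.

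\begin{lemma}\label{lem:dim-r}
In case \textup{(B)}, $\dim z_\tau H=r$.
\end{lemma}

\begin{proof}
Suppose not. Then $z_\tau^*=e$. Let $V$ be a $\tau$-stable simple module, extended to $K_0$. By~\eqref{eq:regular}, $\chi_V^\tau e$ is a multiple of $e$. Either the $H$-modules $V\otimes\k_{\gamma^i}$ are pairwise nonisomorphic, or $\chi^\tau_V\gamma=\xi\chi_V^\tau$ with $\xi^4=\xi^p=1$, so that $\xi=1$. In both cases $\chi^\tau_Ve$ is a nonzero combination of the twisted characters of the $V\otimes\k_{\gamma^i}$. By linear independence, $\dim V=1$.

All other simple modules thus lie in $\tau$-orbits of even length. The formula $n=\sum_V\dim V\dim P(V)$ now shows that $\dim P(\k)$ is even. Consequently
\begin{equation}\label{eq:even}
 \text{every $\tau$-stable projective $H$-module has even dimension.}
\end{equation}
In particular $\kappa=\dim Hz$ is even, so $r\nmid\kappa$.

Make $H$ a right module by $y\triangleleft x=S^{-1}(x_{(1)})yx_{(2)}$, and give $H^*$ the transposed left action. For a module $U$, the operator $L_{\chi_U}$ is the transpose of the composite
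\[
 H\xrightarrow{\ y\mapsto y_{(1)}\otimes y_{(2)}\ }\End(U)\otimes H\xrightarrow{\ \Tr\otimes\id\ }H .
\]
Both maps are $H$-linear if we put $(T\otimes y)\triangleleft x=S^{-1}(x_{(2)})Tx_{(3)}\otimes S^{-1}(x_{(1)})yx_{(4)}$. A composition series of the bimodule $H$ filters the middle module by modules of the form $W\otimes\End(U)\otimes W'$. So the middle module is projective if $U$ is. Hence $\CC\otimes\Gr(H)$ acts on $H^*$ by $H$-linear maps. Moreover, $\epsilon H^*$ is projective whenever $\epsilon$ is an idempotent in the ideal spanned by the projective classes.

Put $B=e(\ZZ_r\otimes\Gr(H))e$ and $w=[Hz]$. Choose a primitive idempotent $\epsilon\in B$ with $\dim\epsilon=1$. Since $r\nmid\kappa$, the element $\epsilon w\epsilon$ is a unit of the local ring $\epsilon B\epsilon$. So $\epsilon H^*$ is projective. It is $\tau$-stable, because $\tau(\epsilon)$ is conjugate to $\epsilon$ in $B$. By~\eqref{eq:even} and~\eqref{eq:rank}, its dimension is divisible by $2r$. Thus $\epsilon=e$. So $B$ is local with residue field $\mathbb F_r$, and $ewe$ is a unit of $B$.

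Evaluating the second factors in~\eqref{eq:casimir} at $z$ gives $[U^{**}]w=w[U]$ for all $U$. In particular $w$ commutes with $e$. By~\eqref{eq:S2}, the double dual acts on $B$ by $\chi\mapsto\chi\circ\tau$. So $\tau$ acts on $B$ by conjugation by a unit. On $B/rB$ such an automorphism has order a power of $r$, and therefore $\tau$ acts trivially on $B/rB$.

The ring $B$ has a basis indexed by the $\langle\gamma\rangle\times\langle\gamma\rangle$-orbits of simple modules, and $\tau$ permutes this basis. Each orbit is thus $\tau$-stable. Having odd size, it contains a $\tau$-stable module. Hence all simple modules are one-dimensional, contrary to (F5).
\end{proof}

\begin{lemma}\label{lem:notB}
Case \textup{(B)} does not occur.
\end{lemma}

\begin{proof}
Since $\tau$ commutes with left multiplication by $A_j$ on $H^*$, the idempotent $z_\tau$ is admissible. The module $Q=Q_{z_\tau}$ has dimension $r$. For an irreducible representation $\rho$ of $A_j$, we compute the trace of $L_{c_\rho}$ on each eigenspace of $\tau$ and obtain
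\[
 \rho(Q)=c_\rho(z_\tau)/d_\rho=f_\rho\,\xi_\rho\big/\,\overline{t(\tau)}
\]
with an algebraic integer $\xi_\rho$. Since $v_r(t(\tau))=0$, Lemma~\ref{lem:burnside} gives the following for $j\in J$ and nontrivial $\rho$:
\begin{equation}\label{eq:criterion}
 \text{if $v_r(f_\rho)\ge1$ for every identification, then $\rho(Q)=0$.}
\end{equation}
By~\eqref{eq:class}, this applies whenever $r\nmid\mu_\rho$. If $r\nmid\kappa$, Lemma~\ref{lem:existence} provides such a $\rho$ with $\rho(Q)\equiv_pr$, a contradiction.

So $\kappa=r$. Taking the traces of $L_e$ and $L_{e\chi_Q}$, and summing over the irreducible representations of $A_0$, we get
\[
 \sum_\rho\mu_\rho\operatorname{rank}\rho(e)=2r,\qquad\sum_\rho\mu_\rho\,\rho(Q)\operatorname{rank}\rho(e)=n(e\chi_Q)(z)\in2r\ZZ .
\]
The trivial representation contributes $r$ to the first sum and the odd number $r^2$ to the second. So some nontrivial $\rho$ has $\rho(e)\ne0$ and $\rho(Q)\ne0$. Then $f_\rho\ne0$, and by~\eqref{eq:criterion} we have $r\mid\mu_\rho$ and $v_r(f_\rho)<1$ for some identification.

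No further representation contributes to the first sum, so $z^*=e-ec_\rho/f_\rho$. The coefficients $\dim P(V)/n$ of $z^*$ therefore have valuation greater than $-1$. This means that $r\mid\dim P(V)$ for every simple $V$.

By (F5) there is a simple $V$ with $\dim V\ge2$. Consider the contribution of its orbit under $-\otimes\k_\gamma$ to the sum $2pr=\sum_W\dim W\dim P(W)$. It is at least $2pr$ if the orbit has length $p$. By (F4), it is at least $p^2r$ if the orbit has length $1$. Both are impossible, since the trivial module also contributes.
\end{proof}

\subsection{The main theorem}

We now drop the standing assumptions on $H$.

\begin{theorem}\label{thm:main}
Let $p,q,r$ be distinct primes. Every Hopf algebra of dimension $pqr$ over an algebraically closed field of characteristic zero is semisimple.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cases}, a nonsemisimple Hopf algebra of this dimension, or its dual, would fall under case (A) or case (B). These cases are excluded by Lemmas~\ref{lem:notA} and~\ref{lem:notB}.
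\end{proof}

Etingof, Nikshych and Ostrik~\cite[Corollary~9.4]{ENO11} proved the following statement for semisimple Hopf algebras. By Theorem~\ref{thm:main}, it holds without that hypothesis.

\begin{theorem}
Let $H$ be a Hopf algebra of dimension $pqr$ over an algebraically closed field $\k$ of characteristic zero, where $p,q,r$ are distinct primes. Then there are a group $G$ of order $pqr$ and an exact factorization $G=FL$ such that $H$ is isomorphic to the associated split abelian extension $\k^L\#\k F$.
\end{theorem}

The abelian extensions of dimension $pqr$ are classified in~\cite{Nat99}. Together with~\cite{Zhu94,ZLY}, Theorem~\ref{thm:main} shows that if a nonsemisimple Hopf algebra of square-free dimension exists, then its dimension has at least four prime factors.

\end{document}
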